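\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dloc}{\operatorname{dist}_{\rm loc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Distance estimates for multi-Toeplitz operators]{Local approximation and distance estimates for weighted multi-Toeplitz operators}
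\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu proved that the weighted multi-Toeplitz operators associated with a noncommutative regular domain ${\bf D}_q^m$ in $n$ variables form the strong operator closure $\cT$ of $\cA^*+\cA$, where $\cA$ is the domain algebra. We show that it is enough to approximate on one vector at a time, with a single exception: the classical Toeplitz operators on the Hardy space. Moreover, the estimate
$$
\dist(T,\cT)\leq C\sup_{\|x\|\leq 1}\dist\big(Tx,(\cA^*+\cA)x\big)
$$
holds for some $C$ if and only if $(n,m)\neq(1,1)$. It then holds for all weak$^*$ closed spaces of multi-Toeplitz operators with operator coefficients, and the best constant for this family is $1+2\kappa$, where $\kappa$ is the supremum of the ratio of norm to essential norm over matrices with entries in $\cT$. The classification extends to polydomains. If the polynomial $q$ is replaced by a positive regular free holomorphic function, the one-vector criterion remains true for $n\geq2$, but the estimate can fail for every $n$ and $m$.
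\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Brown and Halmos \cite{BH}, the Toeplitz operators on the Hardy space $H^2(\DD)$ are the bounded operators whose matrices are constant along diagonals. They are also the strong limits of harmonic polynomials in the unilateral shift. A strong limit requires simultaneous approximation on every finite set of vectors. Approximation on a single vector says nothing here, since the Toeplitz operators carry each nonzero vector onto a dense set (see Azoff and Ptak \cite{AP}). We will see that this behavior is exceptional.

Let $q=\sum_\alpha a_\alpha Z_\alpha$ be a {\it positive regular} polynomial in noncommuting indeterminates $Z_1,\ldots,Z_n$. Thus $a_\alpha\geq0$, there is no constant term, and every $Z_i$ has a positive coefficient. Put $\Phi_{q,X}(Y):=\sum_\alpha a_\alpha X_\alpha YX_\alpha^*$. For $m\geq1$, the inequalities $(id-\Phi_{q,X})^j(I)\geq0$, $1\leq j\leq m$, define the {\it noncommutative regular domain} ${\bf D}_q^m(\cH)\subset B(\cH)^n$ of \cite{Po-models}, \cite{Po-domains}. Its universal model is a tuple of weighted shifts on the full Fock space, which generates the domain algebra $\cA=\cA({\bf D}_q^m)$. In \cite{Po}, Popescu defined the space $\cT$ of weighted multi-Toeplitz operators by a condition on matrix entries and proved that
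$$
\cT=\overline{\cA^*+\cA}^{\,\rm WOT}=\overline{\cA^*+\cA}^{\,\rm SOT}.
$$
He later obtained a Brown--Halmos equation characterizing these operators on poly-hyperballs \cite{Po-BH}, and extended their Fourier theory to regular polydomains \cite{Po-poly}.

We ask whether the condition $Tx\in\overline{(\cA^*+\cA)x}$, for each $x$ separately, already forces $T\in\cT$. We also ask whether the error in this condition controls the norm distance from $T$ to $\cT$. In the usual terminology, the questions are whether $\cT$ is {\it reflexive} and whether it is {\it hyperreflexive} in the sense of Arveson \cite{Ar}. The closest earlier results known to us are the following.

{\bf One variable.}
\begin{enumerate}
\item[(i)] For $q=Z$ and $m=1$ both answers are negative, as noted above.
\item[(ii)] For $q=Z$ and $m\geq2$, $\cT$ consists of the Toeplitz operators with bounded harmonic symbols on a weighted Bergman space. It is hyperreflexive by a theorem of Conway and Ptak \cite{CP} on $C_{00}$ contractions with isometric functional calculus.
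\end{enumerate}

{\bf Several noncommuting variables.}
\begin{enumerate}
\item[(i)] For $q=Z_1+\cdots+Z_n$ and $m=1$, the weakly closed algebra generated by the model is reflexive by Arias and Popescu \cite{APo} and hyperreflexive by Davidson and Pitts \cite{DP}. Bercovici \cite{Be} obtained the upper bound $3$ for its constant by factoring linear functionals. Kennedy \cite{Ke} combined such techniques with the theory of unweighted multi-Toeplitz operators.
\item[(ii)] Kribs \cite{Kr} gave a sufficient condition for the reflexivity of the algebra generated by a tuple of weighted shifts on the Fock space, and asked which of these algebras are reflexive.
\end{enumerate}

Our purpose is to answer both questions for all $n$, $m$ and $q$. There are three cases.
\begin{enumerate}
\item[(A)] {\it If $(n,m)\neq(1,1)$, then $\cT$ is hyperreflexive.}
\item[(B)] {\it If $n=m=1$ and $\deg q\geq2$, then $\cT$ is reflexive but not hyperreflexive.}
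\item[(C)] {\it If $n=m=\deg q=1$, then $\cT$ is the classical Toeplitz space, which is not reflexive.}
\end{enumerate}

Section 1 fixes the notation. In Section 2, we show that the weights of a polynomial domain have exponentially decaying memory. We deduce that $\|T\|\leq\kappa\|T\|_e$ for multi-Toeplitz operators with matrix coefficients, where $\|\cdot\|_e$ is the essential norm and the least constant $\kappa=\kappa(q,m)$ is finite.

In Section 3, we prove (A), with the constant $1+2\kappa$, for every weak$^*$ closed space of multi-Toeplitz operators with operator coefficients (Theorem \ref{main}). No smaller constant serves for all these spaces, whatever the domain (Theorem \ref{sharp}). The passage from approximate factorization to the upper estimate is Bercovici's argument. What is new is the factorization for these weights and the matching lower bound.

Section 4 contains the proof of (B). An arbitrarily small nonlinear term in $q$ produces many pairs of vectors $x,y$ with $y\perp\cT x$, which we construct by an iteration with rapidly oscillating corrections. The method works in several variables and gives the same trichotomy for all polynomial polydomains (Theorem \ref{poly}).

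In Section 5, we turn to the domains ${\bf D}_f^m$ given by positive regular free holomorphic functions, which are also covered by \cite{Po}. For $n\geq2$ reflexivity holds without any further hypothesis (Theorem \ref{refl}). On the other hand, (A) does not extend to this generality for any $n$ and $m$ (Theorem \ref{counter}).

Two questions are left open. We do not determine the best constant for the single space $\cT$, and we do not classify the nonpolynomial $f$ in one variable for which $\cT$ is reflexive.

\section{Universal models, multi-Toeplitz matrices, and local distances}

This section collects the notation and the facts from \cite{Po} that we use. All Hilbert spaces are separable.

Let $\FF_n^+$ be the free monoid on $g_1,\ldots,g_n$, with empty word $g_0$ and length $|\cdot|$. The full Fock space $F^2=F^2(H_n)$ has the orthonormal basis $\{e_\alpha\}_{\alpha\in\FF_n^+}$. A series $f=\sum a_\alpha Z_\alpha$ is a {\it positive regular free holomorphic function} if $a_{g_0}=0$, $a_{g_i}>0$ for $1\le i\le n$, and $0\leq a_\alpha\leq C^{|\alpha|}$ for some $C$. Define $b_\alpha=b^{(m)}_\alpha$ by $(1-f)^{-m}=\sum b_\alpha Z_\alpha$. Then $b_{g_0}=1$ and
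\begin{equation}\label{b}
b_\alpha=\sum_{j\geq1}\ \sum_{\gamma_1\cdots\gamma_j=\alpha}\binom{j+m-1}{m-1}a_{\gamma_1}\cdots a_{\gamma_j},\qquad \alpha\neq g_0 .
\end{equation}
These numbers are positive and grow at most exponentially. The universal model of ${\bf D}_f^m$ consists of the bounded operators $W_i=W_{g_i}$, where $W_\alpha e_\gamma=(b_\gamma/b_{\alpha\gamma})^{1/2}e_{\alpha\gamma}$. The norm closed span of the $W_\alpha$ is $\cA$, and their weakly closed span is the Hardy algebra $F^\infty({\bf D}_f^m)$.

Two words are {\it comparable} if one is a suffix of the other. A {\it weight} is a positive function on $\FF_n^+$. A {\it symbol} $\varphi$ is a pair of families $\{A_\alpha\}$, $\{B_\alpha\}$ of operators on a Hilbert space $\cE$, with $A_{g_0}=B_{g_0}$. For a weight $w$, let $T_w(\varphi)$ be the matrix with entries
\begin{equation}\label{matrix}
T_w(\varphi)_{\alpha\gamma,\gamma}=\Big(\frac{w_\gamma}{w_{\alpha\gamma}}\Big)^{1/2}A_\alpha,\qquad
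T_w(\varphi)_{\gamma,\alpha\gamma}=\Big(\frac{w_\gamma}{w_{\alpha\gamma}}\Big)^{1/2}B_\alpha,
\end{equation}
and with zero entries at incomparable pairs. Its norm on $\cE\otimes F^2$ may be infinite. The {\it weighted multi-Toeplitz operators} are the bounded operators of the form $T_b(\varphi)$; see \cite[Theorem 2.2 and its proof]{Po}. They form a weakly closed, self-adjoint, unital space $\cT_\cE=\cT_\cE({\bf D}_f^m)$, and we write $\cT:=\cT_\CC$. Popescu's theorem \cite[Corollary 2.4]{Po} states that $\cT_\cE$ is the closed span, in the weak or the strong operator topology, of the operators $A\otimes W_\alpha$ and $A\otimes W_\alpha^*$ with $A\in B(\cE)$.

The {\it slices} of $T\in B(\cE\otimes F^2)$ are the operators on $F^2$ given by the forms $\ip{T(h\otimes x),h'\otimes y}$, where $h,h'\in\cE$. Clearly $T\in\cT_\cE$ if and only if all its slices lie in $\cT$. We write $V$ for $I_\cE\otimes V$ when $V$ acts on $F^2$.

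Let $V_\gamma$ be the isometry $e_\alpha\mapsto e_{\alpha\gamma}$, and put $w^\gamma_\alpha:=w_{\alpha\gamma}/w_\gamma$. By \eqref{matrix},
\begin{equation}\label{compress}
V_\gamma^*T_w(\varphi)V_\gamma=T_{w^\gamma}(\varphi),\qquad V_\gamma^*T_w(\varphi)V_\delta=0\quad\text{if $\gamma,\delta$ are incomparable}.
\end{equation}
Let $P_J$ be the projection onto the closed span of the $e_\alpha$ with $|\alpha|\in J$, and let $P_k:=P_{\{k\}}$. The Fej\'er mean
\begin{equation}\label{Fejer}
\Sigma_N(T):=\frac1N\sum_{k>-N}P_{[k,k+N)}TP_{[k,k+N)}
\end{equation}
multiplies the $(\omega,\gamma)$ entry of $T$ by $\big(1-\big||\omega|-|\gamma|\big|/N\big)_+$, so it preserves $\cT_\cE$. Grouping the indices $k$ modulo $N$ exhibits $\Sigma_N(T)$ as an average of $N$ block diagonal operators. Hence $\|\Sigma_N(T)\|\leq\|T\|$ and $\Sigma_N(T)\to T$ weak$^*$.

For a linear space $\cM\subset B(\cK)$ and $T\in B(\cK)$, the {\it local distance} is
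$$
\dloc(T,\cM):=\sup_{\|x\|\leq1}\dist(Tx,\cM x)=\sup\{|\ip{Tx,y}|:\ \|x\|,\|y\|\leq1,\ y\perp\cM x\}.
$$
It is at most $\dist(T,\cM)$, and it does not change when $\cM$ is replaced by its weak closure. In particular $\dloc(T,\cT)=\dloc(T,\cA^*+\cA)$. The space $\cM$ is {\it reflexive} if $\dloc(T,\cM)=0$ implies $T\in\cM$. A closed space $\cM$ is {\it hyperreflexive} if $\dist(T,\cM)\leq C\dloc(T,\cM)$ for some $C$ and all $T$. It is {\it transitive} if $\dloc(\cdot,\cM)$ vanishes identically.

\section{Limit weights and essential norms of multi-Toeplitz operators}

In this section we compare a multi-Toeplitz operator with its compressions to long words. We fix a positive regular polynomial $q$ of degree $d$, and write $b=b^{(m)}$, $c=b^{(1)}$ and $u=b/c$. The constants $C$ depend only on $q$ and $m$.

\begin{lemma}\label{memory}
There is $\theta\in(0,1)$ such that, for all words $\alpha,\beta,\gamma,\omega$,
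\begin{equation}\label{mix}
C^{-1}\leq\frac{c_{g_i\omega}}{c_\omega}\leq C,\qquad
\left|\log\frac{c_{\alpha\beta\gamma}\,c_\beta}{c_{\alpha\beta}\,c_{\beta\gamma}}\right|\leq C\theta^{|\beta|}.
\end{equation}
Moreover, $C^{-1}\leq u_\omega/(1+|\omega|)^{m-1}\leq C$, and $u_{g_i\omega}/u_\omega\to1$ as $|\omega|\to\infty$.
\end{lemma}

\begin{proof}
For $\omega\neq g_0$ we have the recursion $c_\omega=\sum_{\omega=\sigma\tau}a_\sigma c_\tau$. It gives $c_{g_i\omega}\geq a_{g_i}c_\omega$. Hence $c_\tau\leq Cc_\omega$ if $\tau$ is a suffix of $\omega$ and $|\omega|-|\tau|<d$, and the recursion then gives $c_{g_i\omega}\leq Cc_\omega$.

The second estimate follows from Doeblin's classical argument for Markov chains. Let $\omega_j$ be the suffix of length $j$ of the left-infinite word $\cdots g_1g_1\alpha\beta$, and put $h_j:=c_{\omega_j\gamma}/(c_{\omega_j}c_\gamma)$. For $j\geq d$, write $\omega_j=\sigma_{j,s}\omega_{j-s}$. The recursion shows that
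$$
h_j=\sum_{s=1}^dp_{j,s}h_{j-s},\qquad p_{j,s}:=\frac{a_{\sigma_{j,s}}c_{\omega_{j-s}}}{c_{\omega_j}}\geq0,\qquad \sum_{s=1}^dp_{j,s}=1 .
$$
Also $p_{j,1}\geq p$ for some $p\in(0,1)$ depending only on $q$. The convex hull $J_k$ of $h_k,\ldots,h_{k+d-1}$ therefore contains all $h_j$ with $j\geq k$, and $J_0\subset[C^{-1},C]$. By induction on $s$,
$$
h_{k+d-1+s}\in p^sh_{k+d-1}+(1-p^s)J_k\subset p^dh_{k+d-1}+(1-p^d)J_k,\qquad 0\leq s\leq d .
$$
Thus the lengths satisfy $|J_{k+d}|\leq(1-p^d)|J_k|$. The second quotient in \eqref{mix} is $h_{|\alpha\beta|}/h_{|\beta|}$, so \eqref{mix} follows.

A nonzero term in \eqref{b} has $|\alpha|/d\leq j\leq|\alpha|$, which gives the bounds for $u$. The last assertion is trivial for $m=1$. For $m\geq2$, put $u':=b^{(m-1)}/c$. The identity $b_\omega=\sum_{\omega=\sigma\tau}c_\sigma b^{(m-1)}_\tau$ yields
$$
u_{g_i\omega}-u_\omega=u'_{g_i\omega}+\sum_{\omega=\sigma\tau}\frac{c_\sigma c_\tau}{c_\omega}
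\left(\frac{c_{g_i\sigma}\,c_{\sigma\tau}}{c_{g_i\sigma\tau}\,c_\sigma}-1\right)u'_\tau .
$$
By \eqref{mix}, the coefficient of $u'_\tau$ is $O(\theta^{|\sigma|})$. The right side is therefore $O((1+|\omega|)^{m-2})$, which is $o(u_\omega)$.
\end{proof}

By the lemma, every sequence of words with $|\gamma_j|\to\infty$ has a subsequence along which $c^{\gamma_j}$ converges pointwise to a weight. Whenever $c^{\gamma_j}$ converges, $b^{\gamma_j}$ has the same limit. We denote by $\Omega$ the set of these {\it limit weights}. Let $\kappa=\kappa(q,m)\in[1,\infty]$ be the least constant such that
$$
\|T\|\leq\kappa\|T\|_e\qquad\text{whenever }T\in\cT_\cE\text{ and }\dim\cE<\infty .
$$

\begin{theorem}\label{ess}
For every symbol $\varphi$ and every $w\in\Omega$,
\begin{equation}\label{chain}
\|T_w(\varphi)\|\leq\|T_b(\varphi)\|\leq\|T_c(\varphi)\|\leq C\|T_w(\varphi)\| .
\end{equation}
The constant $\kappa$ is finite, and $\kappa=1$ if $q$ is linear. For every $\cE$,
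\begin{equation}\label{norming}
\|T_b(\varphi)\|\leq\kappa\sup_{w\in\Omega}\|T_w(\varphi)\|,\qquad T_b(\varphi)\in\cT_\cE .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{compress}, $T_w(\varphi)$ is the entrywise limit of $V_{\gamma_j}^*T_b(\varphi)V_{\gamma_j}$ for some words with $|\gamma_j|\to\infty$. This proves the first inequality. If $T_b(\varphi)$ is bounded, it even gives $\|T_w(\varphi)\|\leq\|T_b(\varphi)\|_e$.

For the second inequality, let $m\geq2$ and consider the isometry
$$
Ke_\omega:=\sum_{\omega=\sigma\tau}\big(c_\sigma b^{(m-1)}_\tau/b_\omega\big)^{1/2}e_\sigma\otimes e_\tau ,
$$
which is a Berezin kernel in the sense of \cite{Po-models}. The $(\alpha\gamma,\gamma)$ entry of $K^*(T_c(\varphi)\otimes I)K$ is
$$
(b_\gamma b_{\alpha\gamma})^{-1/2}\sum_{\gamma=\sigma\tau}c_\sigma b_\tau^{(m-1)}A_\alpha=(b_\gamma/b_{\alpha\gamma})^{1/2}A_\alpha .
$$
The transposed entries are computed in the same way, and those at incomparable pairs vanish. Thus $K^*(T_c(\varphi)\otimes I)K=T_b(\varphi)$.

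For the third inequality, put $h:=w/c$. Passing to the limit in \eqref{mix} gives $|\log(h_{\alpha\beta}/h_\beta)|\leq C\theta^{|\beta|}$. Let $D_k$ be the diagonal operator which vanishes on words shorter than $k$ and satisfies
$$
D_ke_{\alpha\beta}=\big((h_{\alpha\beta}/h_\beta)^{1/2}-1\big)e_{\alpha\beta},\qquad|\beta|=k .
$$
Then $\|D_k\|\leq C\theta^k$, and a comparison of entries shows that
$$
T_c(\varphi)=T_w(\varphi)+\sum_{k\geq0}\big(D_kT_w(\varphi)P_k+P_kT_w(\varphi)D_k\big).
$$
This proves \eqref{chain}. With the first paragraph it gives $\kappa<\infty$. If $q$ is linear, then $c$ is multiplicative and $\Omega=\{c\}$, so $\kappa=1$.

To prove \eqref{norming}, we may compress the coefficients and assume that $\dim\cE<\infty$. Let $T=T_b(\varphi)$. By \eqref{compress}, for $k\geq0$ the block $P_{[k,k+N)}TP_{[k,k+N)}$ is the direct sum of the finite matrices $P_{[0,N)}T_{b^\gamma}(\varphi)P_{[0,N)}$ with $|\gamma|=k$. By \eqref{Fejer},
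$$
\|\Sigma_N(T)\|_e\leq\limsup_{|\gamma|\to\infty}\|P_{[0,N)}T_{b^\gamma}(\varphi)P_{[0,N)}\|\leq\sup_{w\in\Omega}\|T_w(\varphi)\| .
$$
Now use $\|\Sigma_N(T)\|\leq\kappa\|\Sigma_N(T)\|_e$ and let $N\to\infty$.
\end{proof}

In particular, the set of symbols of bounded multi-Toeplitz operators does not depend on $m$.

The constant $\kappa$ can be arbitrarily large already in degree two. Take $q=\epsilon\sum Z_i+(\sum Z_i)^2$. Then $c_\alpha$ depends only on $|\alpha|$ and satisfies $c_{k+1}=\epsilon c_k+c_{k-1}$, so $\lim c_{k+1}/c_k>1$ and $\|W_1\|_e<1$. Since $\|W_1e_{g_0}\|=(m\epsilon)^{-1/2}$, we get $\kappa\geq(m\epsilon)^{-1/2}$.

\section{The distance estimate and its best constant}

In this section we factor the weak$^*$ continuous functionals on $\cT_\cE$ and derive the distance estimate. We keep the notation of Section 2 and assume that $(n,m)\neq(1,1)$.

Put $\cK:=\cE\otimes F^2$. For $x,y\in\cK$, let $[x,y]$ be the functional $T\mapsto\ip{Tx,y}$ on $\cT_\cE$. Since $\cT_\cE$ is unital and self-adjoint,
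$$
|\ip{x,y}|\leq\|[x,y]\|=\|[y,x]\|\leq\|x\|\|y\| .
$$
For $w\in\Omega$, let $[x,y]_w$ be the functional $T_b(\varphi)\mapsto\ip{T_w(\varphi)x,y}$. By \eqref{chain}, its norm is also at most $\|x\|\|y\|$.

\begin{lemma}\label{vanish}
For each $w\in\Omega$ there are isometries $U_j$ on $F^2$ such that
$$
\|[U_jx,U_jy]-[x,y]_w\|\to0\quad\text{and}\quad\|[x,U_jy]\|\to0,\qquad x,y\in\cK .
$$
\end{lemma}

\begin{proof}
By density and slicing, it suffices to treat $\cE=\CC$, $x=e_\beta$ and $y=e_\alpha$. Each coefficient of the symbol is a bounded functional on $\cT$. The first assertion thus amounts to convergence of the scalar factors in \eqref{matrix}. Choose words with $|\gamma_j|\to\infty$ and $c^{\gamma_j}\to w$.

If $m\geq2$, take $U_j:=V_{\gamma_j}$. The first assertion follows from \eqref{compress}. For large $j$, \eqref{chain} gives
$$
|\ip{T_b(\varphi)e_\beta,e_{\alpha\gamma_j}}|=\Big(\frac{u_\beta}{u_{\alpha\gamma_j}}\Big)^{1/2}|\ip{T_c(\varphi)e_\beta,e_{\alpha\gamma_j}}|
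\leq C\Big(\frac{u_\beta}{u_{\alpha\gamma_j}}\Big)^{1/2}\|T_b(\varphi)\| .
$$
Since $u_{\alpha\gamma_j}\to\infty$, the second assertion follows.

Now let $m=1$ and $n\geq2$. Write $g:=g_1$ and $N:=j^2$, and put
$$
U_j:=N^{-1/2}\sum_{N\leq s<2N}V_{\gamma_jg_2g^s}.
$$
The words in this sum are pairwise incomparable. Hence $U_j$ is an isometry, and $U_j^*T_c(\varphi)U_j$ is an average of matrices $T_{c^{\gamma_j\delta}}(\varphi)$ with $\delta=g_2g^s$. By \eqref{mix}, $c^{\gamma_j\delta}/c^{\gamma_j}\to1$ uniformly in $\delta$. This proves the first assertion.

For the second, let $T\in\cT$ with $\|T\|\leq1$, and let $N\geq|\beta|$. Put $\omega:=\alpha\gamma_jg_2$ and
$$
y_r:=N^{-1/2}\sum_{N\leq s<2N}e_{\omega g^{s+r}},\qquad r\geq 0,
$$
so that $y_0=U_je_\alpha$. We have $\ip{Te_\beta,y_0}=0$ unless $\beta=g^l$ for some $l\geq0$. In that case, \eqref{matrix} and \eqref{mix}, with middle word $g^N$, give for $s\geq N$
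$$
\ip{Te_{g^{l+r}},e_{\omega g^{s+r}}}=\lambda_r\big(1+O(\theta^N)\big)\ip{Te_{g^l},e_{\omega g^s}},\qquad
\lambda_r:=\Big(\frac{c_{g^{l+r}}\,c_{g^N}}{c_{g^l}\,c_{g^{N+r}}}\Big)^{1/2}.
$$
Here $\lambda_r\geq C^{-1}$, by \eqref{mix} with empty middle word. Summing over $s$ and using the Cauchy--Schwarz inequality, we obtain
$$
|\ip{Te_{g^l},y_0}|\leq C|\ip{Te_{g^{l+r}},y_r}|+C\theta^N .
$$
By Bessel's inequality for $T^*y_0$, some $r$ with $0\leq r<j$ satisfies $|\ip{Te_{g^{l+r}},y_0}|\leq j^{-1/2}$. For this $r$ we also have $\|y_r-y_0\|^2=2r/N\leq2/j$. Hence $\|[e_\beta,U_je_\alpha]\|\leq Cj^{-1/2}$.
\end{proof}

The next lemma says that $\cT_\cE$ has the property called $X_{0,1/\kappa}$ in the theory of dual algebras \cite{BFP}. Its second part is the standard consequence of that property.

\begin{lemma}\label{factor}
Let $\Lambda$ be a weak$^*$ continuous functional on $\cT_\cE$.
\begin{enumerate}
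\item[(i)] For every finite set $F\subset\cK$ and every $\epsilon>0$, there are $x,y\in\cK$ with $\|x\|^2,\|y\|^2\leq\kappa\|\Lambda\|$ and
\begin{equation}\label{X}
\|\Lambda-[x,y]\|<\epsilon,\qquad\|[x,z]\|<\epsilon,\quad\|[y,z]\|<\epsilon\quad(z\in F).
\end{equation}
\item[(ii)] If $\|\Lambda-[x,y]\|<\delta$, then $\Lambda=[x',y']$ for some $x',y'$ with $\|x-x'\|,\|y-y'\|<\sqrt{\kappa\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cX$ be the set of those $\Lambda$ for which \eqref{X} can be solved in the unit ball of $\cK$ for all $F$ and $\epsilon$. It is norm closed and balanced. To see that it is convex, solve \eqref{X} by $x_1,y_1$ for $\Lambda_1$, and then by $x_2,y_2$ for $\Lambda_2$ and $F\cup\{x_1,y_1\}$. For $0\leq t\leq1$, the vector $(1+\epsilon)^{-1/2}(\sqrt t\,x_1+\sqrt{1-t}\,x_2)$ and its analogue for $y$ lie in the unit ball. They solve \eqref{X} for $t\Lambda_1+(1-t)\Lambda_2$ with error $O(\epsilon)$.

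By Lemma \ref{vanish}, $\cX$ contains $[x,y]_w$ for all $w\in\Omega$ and all unit vectors $x,y$. By \eqref{norming}, the polar of $\cX$ lies in the ball of radius $\kappa$ of $\cT_\cE$. The bipolar theorem shows that $\cX$ contains the ball of radius $1/\kappa$, which is (i).

For (ii), apply (i) to $\Lambda-[x,y]$ with $F=\{x,y\}$, and add the resulting vectors to $x$ and $y$. Each vector moves by at most $(\kappa\|\Lambda-[x,y]\|)^{1/2}$, and the new error is as small as we please. Repeating this with errors that decrease fast enough, we obtain convergent sequences whose limits are the required $x'$ and $y'$.
\end{proof}

Here is the main result of the section. The deduction from Lemma \ref{factor} follows Bercovici \cite{Be}; we include it in order to keep track of the constant.

\begin{theorem}\label{main}
Let $q$ be a positive regular polynomial and let $(n,m)\neq(1,1)$. For every Hilbert space $\cE$, every weak$^*$ closed subspace $\cM\subset\cT_\cE({\bf D}_q^m)$ and every $T\in B(\cE\otimes F^2)$,
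$$
\dist(T,\cM)\leq(1+2\kappa)\dloc(T,\cM).
$$
In particular, $\dist(T,\cT)\leq(1+2\kappa)\sup_{\|x\|\leq1}\dist(Tx,(\cA^*+\cA)x)$ for all $T\in B(F^2)$.
\end{theorem}

\begin{proof}
Put $\Delta:=\dloc(T,\cM)$. If $\|[x,y]|_\cM\|<\delta$, then $[x,y]$ is within $\delta$ of a weak$^*$ continuous functional which annihilates $\cM$. By Lemma \ref{factor}(ii), there are $x',y'$ within $\sqrt{\kappa\delta}$ of $x,y$ such that $y'\perp\cM x'$. Consequently,
\begin{equation}\label{approx}
|\ip{Tx,y}|\leq\Delta\|x\|\|y\|+\eta\big(\|[x,y]|_\cM\|\big)\qquad\text{if }\|x\|,\|y\|\leq2\sqrt\kappa,
\end{equation}
where $\eta(\delta):=2\kappa\|T\|(4\sqrt\delta+\delta)$.

By duality, it suffices to bound $|\sum_i\ip{Tx_i,y_i}|$ when $\sum_i[x_i,y_i]$ annihilates $\cM$, $\|x_i\|^2=\|y_i\|^2=t_i$ and $\sum_it_i=1$. Fix $N$ and $\epsilon>0$. For $i=1,\ldots,N$ in turn, apply Lemma \ref{factor}(i) to $[x_i,y_i]$ to obtain vectors $x_i',y_i'$. At each step, let $F$ consist of $x_i,y_i$ and the vectors already chosen. Below, $o(1)$ refers to $\epsilon\to0$ with $N$ fixed.

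The functionals $[x_i\pm x_i',y_i\mp y_i']$ have norm $o(1)$, and the vectors involved have squared norms at most $(1+\kappa)t_i+o(1)$. Applying \eqref{approx} and averaging over the two signs, we get
$$
|\ip{Tx_i,y_i}-\ip{Tx_i',y_i'}|\leq(1+\kappa)t_i\Delta+o(1).
$$
Next, for signs $s_i=\pm1$, put $x=\sum_{i\leq N}s_ix_i'$ and $y=\sum_{i\leq N}s_iy_i'$. Then $\|x\|^2,\|y\|^2\leq\kappa+o(1)$ and $\|[x,y]|_\cM\|\leq\sum_{i>N}t_i+o(1)$. Applying \eqref{approx} and averaging over all signs, we get
$$
\Big|\sum_{i\leq N}\ip{Tx_i',y_i'}\Big|\leq\kappa\Delta+\eta\Big(\sum_{i>N}t_i\Big)+o(1).
$$
Add these inequalities, let $\epsilon\to0$, and then let $N\to\infty$.
\end{proof}

\begin{corollary}
If $(n,m)\neq(1,1)$, the Hardy algebra $F^\infty({\bf D}_q^m)$ is hyperreflexive, and the weak$^*$ and weak operator topologies agree on $\cT_\cE({\bf D}_q^m)$.
\end{corollary}

\begin{proof}
Use Theorem \ref{main}, and Lemma \ref{factor}(ii) with $x=y=0$.
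\end{proof}

\begin{theorem}\label{sharp}
For each $q$ and $m$, the constant $1+2\kappa$ in Theorem \ref{main} is the best possible, even if $\cE$ and $\cM$ are required to be finite dimensional.
\end{theorem}

\begin{proof}
If $\kappa>1$, fix $s\in(1,\kappa)$ and choose $S\in\cT_{\cE_0}$, with $\dim\cE_0<\infty$, such that $\|S\|=s$ and $\|S\|_e<1$. Let $S=U|S|$ be the polar decomposition, and let $P$ be the spectral projection of $|S|$ for $[1,\infty)$. If $\kappa=1$, take $s=1$, $S=U=I$ and any projection $P$ of rank one. In both cases $P$ has finite rank $r$ and $\|SP^\perp\|\leq1$. With $Q:=UPU^*$, we have $UP=QUP$ and $SP^\perp=Q^\perp SP^\perp$.

For $N\geq r$, let $\cE:=\CC^N\otimes\cE_0$ and
$$
\cM:=\{A\otimes S:\ A\in M_N,\ \tr A=0\},\qquad T:=I_N\otimes(S+SP+UP).
$$
The normalized partial trace over $\CC^N$ is contractive and annihilates $\cM$. Hence
$$
\dist(T,\cM)\geq\|(S+SP+UP)P\|=\|(2|S|+I)P\|=2s+1 .
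$$

Let $x=(x_j)_{j\leq N}$ and $y=(y_i)_{i\leq N}$ be unit vectors with $y\perp\cM x$. For an operator $B$ on $\cE_0\otimes F^2$, put $G(B):=[\ip{Bx_j,y_i}]_{i,j}\in M_N$. Then $\ip{(A\otimes B)x,y}=\tr(A^{\rm t}G(B))$. It follows that $G(S)=(t/N)I_N$ for some $t$ with $|t|\leq s$. It also follows, with $\|\cdot\|_1$ the trace norm, that
$$
\|G(SP^\perp)\|_1+|\tr G(UP)|\leq\|P^\perp x\|\|Q^\perp y\|+\|Px\|\|Qy\|\leq1 .
$$
Choose an orthogonal projection $E\in M_N$ of rank $r$ with $EG(SP)=G(SP)$. Since $G(SP^\perp)=(t/N)I_N-G(SP)$,
\begin{align*}
\|G(SP^\perp)\|_1&\geq|\tr(EG(SP^\perp))|+|\tr(E^\perp G(SP^\perp))|\\
&\geq|\tr G(SP)|+|t|-2r|t|/N .
\end{align*}
Therefore
$$
|\ip{Tx,y}|\leq|t|+|\tr G(SP)|+|\tr G(UP)|\leq1+2rs/N .
$$
Thus $\dloc(T,\cM)\leq1+2rs/N$. Let $N\to\infty$, and then let $s\to\kappa$.
\end{proof}

\section{Weighted Hardy spaces and polydomains}

In this section we settle the remaining case $n=m=1$. We treat products of domains at the same time, since the proof is the same.

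Let $q_1,\ldots,q_k$ be positive regular polynomials in $n_1,\ldots,n_k$ indeterminates, and let $m_1,\ldots,m_k\geq1$. Let $\cT({\bf D_q^m})$ be the space of operators on $\bigotimes_iF^2(H_{n_i})$ which, for each $i$, belong to $\cT_{\cE_i}({\bf D}_{q_i}^{m_i})$, where $\cE_i$ is the tensor product of the other factors. These are the multi-Toeplitz operators of \cite{Po-poly}. Taking Fej\'er means in all factors, one sees that $\cT({\bf D_q^m})$ is the weakly closed span of the elementary tensors whose factors have the form $W_\alpha$ or $W_\alpha^*$. For $k=1$, the next theorem is the classification (A)--(C).

\begin{theorem}\label{poly}
Let $\cT=\cT({\bf D_q^m})$.
\begin{enumerate}
\item[(i)] If $(n_i,m_i)\neq(1,1)$ for some $i$, then $\cT$ is hyperreflexive, with constant at most $1+2\kappa(q_i,m_i)$.
\item[(ii)] If $n_i=m_i=1$ for all $i$ and some $q_i$ is nonlinear, then $\cT$ is reflexive but not hyperreflexive.
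\item[(iii)] If $n_i=m_i=\deg q_i=1$ for all $i$, then $\cT$ is transitive.
\end{enumerate}
\end{theorem}

Part (i) is a special case of Theorem \ref{main}, and part (iii) is well known. For the rest of the section, $n_i=m_i=1$ for all $i$. We first translate the relation $y\perp\cT x$ into an equation on the torus.

Consider one factor, with polynomial $q$ and weights $c_j$, $j\geq0$. Replacing $q(Z)$ by $q(rZ)$ with $r>0$ only multiplies $W$ by a constant, so we may assume that $q(1)=1$. Since the linear coefficient is positive, $1$ is the only zero of $1-q$ in $\overline\DD$. It is simple, and there is no other positive zero. By partial fractions, $c_j$ converges exponentially fast to $c_\infty=1/q'(1)$. Put
$$
\ell_j:=1-c_\infty/c_j .
$$
If $q$ is linear, then $\ell_j=0$. Otherwise, the remaining zeros of least modulus give
\begin{equation}\label{ell}
\ell_j=j^\nu\rho^j\big(\tau(j)+o(1)\big),\qquad\tau(j)=\sum_l\tau_l\,\omega_l^j .
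\end{equation}
Here $0<\rho<1$, $\nu\geq0$ is an integer, the sum is finite and nonempty, $\tau_l\neq0$, and the $\omega_l$ are distinct points of $\TT\setminus\{1\}$.

Write $\ell_{i,j}$ for these numbers in the $i$th factor. The maps $e_j\mapsto(1-\ell_{i,j})^{-1/2}z_i^j$ identify our Hilbert space with $H^2=H^2(\DD^k)$, under the equivalent inner product
$$
\ip{x,y}_{\bf q}:=\sum_{s\in\ZZ_+^k}\prod_{i}(1-\ell_{i,s_i})\,\hat x(s)\overline{\hat y(s)} .
$$
The shifts become the multiplications by $z_1,\ldots,z_k$. For $I\subset\{1,\ldots,k\}$ and polynomials $x,y$, define functions on $\TT^k$ by
$$
L_I(x,y):=\sum_{s,t\in\ZZ_+^k}\prod_{i\in I}\ell_{i,\max(s_i,t_i)}\,\hat x(s)\overline{\hat y(t)}\,z^{s-t},\qquad
\Gamma(x,y):=\sum_I(-1)^{|I|}L_I(x,y).
$$
Note that $L_\emptyset(x,y)=x\bar y$. All integrals over tori refer to normalized Haar measure, and $E_I$ denotes integration in the variables $z_i$, $i\in I$. Since $\sum_{j,j'}|\ell_{i,\max(j,j')}|<\infty$, we have
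\begin{equation}\label{LI}
|L_I(x,y)|\leq C\,(E_I|x|^2)^{1/2}(E_I|y|^2)^{1/2}.
\end{equation}
Hence $L_I$ and $\Gamma$ extend to bounded sesquilinear maps $H^2\times H^2\to L^1(\TT^k)$, and \eqref{LI} continues to hold almost everywhere.

For $r\in\ZZ^k$, let $W_r$ be the tensor product whose $i$th factor is $W^{r_i}$ if $r_i\geq0$ and $W^{*|r_i|}$ otherwise. Checking on monomials, we find that $\ip{W_rx,y}_{\bf q}=\int z^r\,\Gamma(x,y)$. Thus
\begin{equation}\label{Gamma}
y\perp\cT x\quad\text{if and only if}\quad\Gamma(x,y)=0 .
\end{equation}
Moreover, for $\phi\in L^\infty(\TT^k)$ the form $\int\phi\,\Gamma(x,y)$ defines an operator in $\cT$, because $\phi$ is a weak$^*$ limit of trigonometric polynomials. Let $\cZ\subset H^2\times H^2$ be the closed set of solutions of $\Gamma(x,y)=0$.

In the next two lemmas, $q_1$ is nonlinear and all the other $q_i$ are linear. Then $\Gamma(x,y)=x\bar y-L(x,y)$, where $L:=L_{\{1\}}$. Let $A(\DD^k)$ be the polydisc algebra, and put
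$$
\cU:=\{(x,y)\in A(\DD^k)\times A(\DD^k):\ 0<|xy|<|L(x,y)|\text{ on }\TT^k\}.
$$
By \eqref{LI}, $L$ maps $A(\DD^k)\times A(\DD^k)$ continuously into $C(\TT^k)$, so $\cU$ is open.

\begin{lemma}\label{nonempty}
The set $\cU$ is not empty.
\end{lemma}

\begin{proof}
Let $s>0$, $M\in\NN$ and $t:=s\rho^{-M/2}$. Take $x=\exp(tz_1^M)$ and $y=\exp(-tz_1^M)$. Then $xy=1$ and
$$
L(x,y)=\sum_{i,j\geq0}\ell_{M\max(i,j)}\frac{(-1)^jt^{i+j}}{i!\,j!}\,z_1^{M(i-j)} .
$$
Fix $s$. By \eqref{ell}, the terms with $i\neq j$ have total modulus $O(M^\nu\rho^{M/2})$. Let $M\to\infty$ along a sequence such that $\omega_l^M\to\omega_l$ for all $l$; such a sequence exists by Dirichlet's approximation theorem. By dominated convergence, uniformly on the torus,
$$
L(x,y)=\ell_0+M^\nu\big(\Psi(s)+o(1)\big),\qquad\Psi(s):=\sum_{j\geq1}j^\nu\tau(j)\frac{(-s^2)^j}{(j!)^2}.
$$
The entire function $\Psi$ is not identically zero, since the sequences $(\omega_l^j)_{j\geq1}$ are linearly independent. If $\nu\geq1$, any $s$ with $\Psi(s)\neq0$ gives $|L(x,y)|>1$ for large $M$.

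If $\nu=0$, write $-\omega_l=\mu_l^2$ with $\Re\mu_l>0$. This is possible because $\omega_l\neq1$. Then $\Psi(s)+\tau(0)=\sum_l\tau_lI_0(2s\mu_l)$, where $I_0$ is the modified Bessel function. On each ray in the open right half-plane, $I_0(z)\sim e^z/\sqrt{2\pi z}$. With $\sigma:=\max_l\Re\mu_l>0$, we get, as $s\to\infty$,
$$
\sqrt s\,e^{-2\sigma s}\Psi(s)=\sum_{\Re\mu_l=\sigma}\tau_l(4\pi\mu_l)^{-1/2}e^{2is\Im\mu_l}+o(1).
$$
The frequencies are distinct, so the right side does not tend to zero. Thus $\Psi$ is unbounded, and we can choose $s$ with $|\ell_0+\Psi(s)|>1$.
\end{proof}

Given $(x,y)\in\cU$, define continuous functions on $\TT^k$ by
$$
h:=L(x,y),\qquad s:=x\bar y/h,\qquad p:=|s|^{1/2},\qquad a:=s/p .
$$
Then $0<|a|=p<1$. For $z\in\TT^k$ and $|w|\leq1$, put
$$
X(z,w):=\frac xa\cdot\frac{w+a}{1+pw}=\sum_{j\geq0}x_jw^j,\qquad
Y(z,w):=\frac yp\cdot\frac{w+p}{1+\bar aw}=\sum_{j\geq0}y_jw^j .
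$$
We have $x_0=x$ and $y_0=y$, and the supremum norms of $x_j,y_j$ decay exponentially. Direct computation gives
\begin{equation}\label{XY}
X\overline Y=h\quad(|w|=1),\qquad\quad
|XY|=|h|\,\Big|\frac{w+a}{1+\bar aw}\Big|\,\Big|\frac{w+p}{1+pw}\Big|\quad(|w|\leq1).
\end{equation}
Integrating the first identity in $w$, we obtain
\begin{equation}\label{tail}
\sum_{j\geq1}x_j\bar y_j=h-x\bar y=-\Gamma(x,y).
\end{equation}
Let $D(x,y)$ be the norm of the pair $(X-x,Y-y)$ in $L^2(\TT^{k+1})\oplus L^2(\TT^{k+1})$. Since $X-x=\frac{x(1-s)w}{a(1+pw)}$ and $Y-y=\frac{y(1-\bar s)w}{p(1+\bar aw)}$,
\begin{equation}\label{D}
D(x,y)^2=\int_{\TT^k}\big(|x|^2+|y|^2\big)\frac{|1-s|^2}{|s|(1-|s|)} .
\end{equation}
By \eqref{tail}, $\|\Gamma(x,y)\|_{L^1}\leq D(x,y)^2$.

We now substitute a rapidly oscillating function for $w$ and iterate. The scheme is in the spirit of Aleksandrov's construction of inner functions \cite{Al}. Put $\zeta:=z_1\cdots z_k$.

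\begin{lemma}\label{exact}
Let $(x,y)\in\cU$, and let $\chi\in C(\TT^k)$ be unimodular. Put $X_N:=X(z,\chi\zeta^N)$ and $Y_N:=Y(z,\chi\zeta^N)$. Then the $L^2$ distance from $(X_N,Y_N)$ to $\cZ$ tends to zero as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $\epsilon>0$. We claim that, for all large $N$, there is $(x',y')\in\cU$ with
\begin{equation}\label{step}
\|(x',y')-(X_N,Y_N)\|_{L^2}<\epsilon\quad\text{and}\quad D(x',y')<\epsilon .
\end{equation}
By \eqref{XY}, there is a constant $C$, depending on $(x,y)$, such that
$$
|1-X\overline Y/h|\leq C(1-r),\qquad1-|X\overline Y/h|\geq(1-r)/C\qquad\text{for }|w|=r<1 .
$$
We can therefore fix $r<1$ so that the following hold for $(z,w)\in\TT^{k+1}$. The pair $(X',Y'):=(X(z,r\chi w),Y(z,r\chi w))$ is uniformly within $\epsilon/2$ of the same pair with $r=1$. It satisfies $0<|X'Y'|<|h|$. Finally, the integrand in \eqref{D}, formed with $(X',Y',h)$ in place of $(x,y,h)$, is less than $\epsilon^2$. By compactness, the last two conditions are preserved under sufficiently small uniform perturbations of the triple $(X',Y',h)$.

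Approximate $X'$ and $Y'$ uniformly by finite sums $x+\sum_{j\geq1}\xi_jw^j$ and $y+\sum_{j\geq1}\eta_jw^j$, where $\xi_j,\eta_j$ are trigonometric polynomials in $z$. Let $x',y'$ be obtained from these sums by setting $w=\zeta^N$. For large $N$, the differences $x'-x$ and $y'-y$ are uniformly bounded analytic polynomials divisible by $z_1^{N-N_0}$, with $N_0$ fixed. Since $\sum_{j,j'}|\ell_{\max(j,j')}|<\infty$, it follows that $L(x',y')\to h$ uniformly. This proves the claim.

For continuous $F$ on $\TT^{k+1}$, we have $\int F(z,\zeta^N)\to\iint F(z,w)$, as one checks on monomials. Hence, for $\chi=1$, the $L^2$ distance from $(X_N,Y_N)$ to $(x,y)$ tends to $D(x,y)$. By the claim, any point $(x,y)$ of $\cU$ can thus be moved by less than $D(x,y)+2\epsilon$ to a point of $\cU$ where $D<\epsilon$.

Repeat this with a summable sequence of tolerances. We obtain a Cauchy sequence in $H^2\times H^2$ along which $\|\Gamma\|_{L^1}\leq D^2\to0$, so its limit lies in $\cZ$. As the sum of the tolerances is arbitrary, every $(x',y')\in\cU$ is at distance at most $D(x',y')$ from $\cZ$. Together with \eqref{step}, this proves the lemma.
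\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}, parts (ii) and (iii)]
In case (iii), $\Gamma(x,y)=x\bar y$. If this vanishes, then the $H^1$ function $xy$ is zero, so $x=0$ or $y=0$. By \eqref{Gamma}, $\cT$ is transitive.

Now consider case (ii). To prove reflexivity, suppose that $\dloc(T,\cT)=0$. Each index $i$ belongs to a set $J$ of indices containing exactly one nonlinear factor. The slices of $T$ over the factors outside $J$ have local distance zero from the multi-Toeplitz space of the factors in $J$. If that space is reflexive, then $T$ is multi-Toeplitz in the $i$th factor. We may therefore assume that we are in the setting of the two lemmas.

Let $P_+$ be the usual projection of $L^2(\TT^k)$ onto $H^2$. The bounded form $B(x,y):=\ip{TP_+x,P_+y}_{\bf q}$ on $L^2$ vanishes on $\cZ$. By Lemma \ref{exact}, $B(X_N,Y_N)\to0$ for every $(x,y)\in\cU$ and every $\chi$. Replacing $\chi$ by $e^{it}\chi$ and integrating in $t$, we obtain
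\begin{equation}\label{limit}
B(x,y)+\sum_{j\geq1}B(\chi^j\zeta^{jN}x_j,\chi^j\zeta^{jN}y_j)\to0\qquad\text{as }N\to\infty .
\end{equation}

We extract a symbol by means of invariant means, a device used for Toeplitz operators in \cite{Ar}. Let $M_1$ be a mean on $\ell^\infty(\NN)$ which is invariant under all the maps $N\mapsto jN$. Such a mean vanishes on null sequences. Let $M_2$ be a mean on $\ell^\infty(\CC^k)$ which is invariant under translations and positive dilations. Both exist, because abelian semigroups and solvable groups are amenable. For $v\in\CC^k$, put $\chi_v(z):=\exp(i\Re\sum_lv_lz_l)$, and define
$$
B_\infty(\xi,\eta):=M_2\Big(v\mapsto M_1\big(N\mapsto B(\chi_v\zeta^N\xi,\chi_v\zeta^N\eta)\big)\Big),\qquad\xi,\eta\in L^2 .
$$
By translation invariance, the operator on $L^2$ representing $B_\infty$ commutes with multiplication by each $\chi_v$. These functions span a dense subalgebra of $C(\TT^k)$. Hence $B_\infty(\xi,\eta)=\int\phi\,\xi\bar\eta$ for some $\phi\in L^\infty(\TT^k)$.

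Take $\chi=\chi_v$ in \eqref{limit} and apply the two means. The series converges uniformly in $N$ and $v$, and $\chi_v^j=\chi_{jv}$. Dilation invariance and \eqref{tail} give
$$
B(x,y)=-\sum_{j\geq1}B_\infty(x_j,y_j)=\int\phi\,\Gamma(x,y),\qquad(x,y)\in\cU .
$$
Two sesquilinear forms which agree on a nonempty open set agree everywhere. By Lemma \ref{nonempty}, the identity holds on $A(\DD^k)\times A(\DD^k)$, and by density on $H^2\times H^2$. Thus $T\in\cT$.

It remains to disprove the distance estimate, now for arbitrary $q_1,\ldots,q_k$. For $0<r<1$, put ${\bf r}:=(r,\ldots,r)$ and define $T_r$ by
$$
\ip{T_rx,y}_{\bf q}:=(1-r^2)^k\,x({\bf r})\overline{y({\bf r})} .
$$
Let $x,y$ be unit vectors with $y\perp\cT x$. By \eqref{Gamma}, $|xy|\leq\sum_{I\neq\emptyset}|L_I(x,y)|$ on $\TT^k$. For $I\neq\emptyset$, the majorant in \eqref{LI} has integral at most $C$ and is independent of at least one variable. The one-variable Poisson kernel at $r$ has integral $1$ and is bounded by $2/(1-r)$. The Poisson formula for $xy\in H^1$ therefore gives $|x({\bf r})y({\bf r})|\leq C(1-r)^{1-k}$. Hence $\dloc(T_r,\cT)\leq C(1-r)$.

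On the other hand, $T_r=T_{1,r}\otimes\cdots\otimes T_{k,r}$, where each $T_{i,r}$ has rank one and norm at least $C^{-1}$. For $S\in\cT({\bf D}_{q_1}^1)$ and $\kappa=\kappa(q_1,1)$, Theorem \ref{ess} gives $\|S\|\leq\kappa\|S\|_e\leq\kappa\|S-T_{1,r}\|$. Hence $\|T_{1,r}\|\leq(1+\kappa)\|S-T_{1,r}\|$. Slicing over the other factors shows that $\dist(T_r,\cT)$ is bounded away from zero as $r\to1$.
\end{proof}

\section{Domains generated by free holomorphic functions}

In this section $f$ is an arbitrary positive regular free holomorphic function. We show that the one-vector criterion survives in several variables, while the distance estimate does not.

\begin{theorem}\label{refl}
If $n\geq2$, then $\cT_\cE({\bf D}_f^m)$ is reflexive for all $f$, $m$ and $\cE$. In particular, $T\in B(F^2)$ is a weighted multi-Toeplitz operator if and only if $Tx\in\overline{(\cA^*+\cA)x}$ for every $x\in F^2$.
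\end{theorem}

\begin{proof}
By slicing, we may assume that $\cE=\CC$. Put $v_\alpha:=\sqrt{b_\alpha}\,e_\alpha$. Then \eqref{matrix} reads
$$
\ip{T_b(\varphi)v_\gamma,v_{\alpha\gamma}}=b_\gamma A_\alpha,\qquad\ip{T_b(\varphi)v_{\alpha\gamma},v_\gamma}=b_\gamma B_\alpha .
$$
Since $b_\alpha$ grows at most exponentially, the series below converge in $F^2$ for small $r>0$.

Suppose that $\dloc(T,\cT)=0$. The entries of $T$ at incomparable pairs clearly vanish. If $\gamma,\delta$ are nonempty words with different last letters, then
$$
v_{\alpha\gamma}+v_{\alpha\delta}\perp\cT(v_\gamma/b_\gamma-v_\delta/b_\delta).
$$
Hence $\ip{Tv_\gamma,v_{\alpha\gamma}}/b_\gamma=\ip{Tv_\delta,v_{\alpha\delta}}/b_\delta$. As $n\geq2$, this number is the same for all $\gamma\neq g_0$. Call it $A_\alpha$.

Next, let $\omega\neq g_0$, and let $g$ be a letter other than the last letter of $\omega$. For $x:=rv_{g_0}-v_g/b_g$ and $y:=\sum_{j\geq0}r^jv_{\omega g^j}$, we get
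$$
\ip{Tx,y}=\sum_{j\geq0}r^{j+1}\big(\ip{Tv_{g_0},v_{\omega g^j}}-A_{\omega g^j}\big).
$$
The same computation for an element of $\cT$ gives zero, so $y\perp\cT x$. The power series thus vanishes for all small $r>0$, and $\ip{Tv_{g_0},v_\omega}=A_\omega$. These arguments also apply to $T^*$. They account for all entries except the one at $(g_0,g_0)$. Hence $T-\lambda P_0\in\cT$ for some $\lambda\in\CC$.

To show that $\lambda=0$, take
\begin{align*}
x=\sum_\gamma\xi_\gamma v_\gamma&:=-rb_{g_1}v_{g_0}+\sum_{j\geq0}r^jv_{g_1g_2^j},\\
y=\sum_\gamma\eta_\gamma v_\gamma&:=\sum_{j\geq0}r^j\big(v_{g_2g_1^j}-rb_{g_2}v_{g_1^j}\big).
\end{align*}
The only word ending in $g_1$ in the support of $\xi$ is $g_1$, and the only word ending in $g_2$ in the support of $\eta$ is $g_2$. Therefore
\begin{align*}
\ip{W_\alpha x,y}&=\sum_\gamma b_\gamma\xi_\gamma\eta_{\alpha\gamma}=b_{g_1}(\eta_{\alpha g_1}-r\eta_\alpha)=0&&\text{for all }\alpha,\\
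\ip{W_\alpha^*x,y}&=\sum_\gamma b_\gamma\xi_{\alpha\gamma}\eta_\gamma=b_{g_2}(\xi_{\alpha g_2}-r\xi_\alpha)=0&&\text{for }\alpha\neq g_0 .
\end{align*}
Thus $y\perp\cT x$, and $0=\ip{Tx,y}=\lambda r^2b_{g_1}b_{g_2}$.
\end{proof}

The proof uses only the boundedness of the $W_i$ and the exponential bound on the weights. It therefore applies as well to the weights of the admissible, not necessarily regular, domains of \cite{Po-adm}.

The hypothesis $n\geq2$ cannot be dropped for any $m$. Indeed, the positive regular function $f=1-(1-Z)^{1/m}$ gives $b\equiv1$, and hence the classical Toeplitz operators.

\begin{theorem}\label{counter}
For every $n\geq1$ there is a positive regular free holomorphic function $f$ such that, for every $m\geq1$, neither $\cT({\bf D}_f^m)$ nor $F^\infty({\bf D}_f^m)$ is hyperreflexive.
\end{theorem}

\begin{proof}
The idea is to imitate, more and more closely, the familiar nonreflexive algebra of lower triangular $2\times2$ Toeplitz matrices. For $j\geq1$, let $s_j$ be the largest factorial not exceeding $j$. Put
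$$
a_j:=\frac{s_j}{64j^3},\qquad F(t):=\sum_{j\geq1}a_jt^j,\qquad f:=F(Z_1+\cdots+Z_n).
$$
Then $b_\alpha=b_{|\alpha|}$, where $(1-F)^{-m}=\sum b_jt^j$. We have $\sum a_j\leq1/32$, and $a_{j-i}\leq8a_j$ for $i\leq j/2$. Hence $F^2\leq F/2$ coefficientwise, and so $F^l\leq2^{1-l}F$ for all $l\geq1$. Consequently,
$$
a_j\leq b_j\leq2^{m+1}a_j,\qquad j\geq1 .
$$

Let $p\geq3$ and $N:=p!-2$, so that $s_N=s_{N+1}=(p-1)!$. The constants below depend only on $m$ and $n$. For $M\in\{N,N+1\}$ and $M+j\geq p!$, we have
$$
\frac{a_Ma_j}{a_{M+j}}=\frac1{64}\Big(\frac1M+\frac1j\Big)^3\frac{s_Ms_j}{s_{M+j}}\leq\frac1p .
$$
Indeed, if $j\leq M$ we use $s_j\leq j$ and $s_M/s_{M+j}\leq1/p$. If $j>M$, we use $s_M\leq M$ and $s_j\leq s_{M+j}$ to get the bound $M^{-2}\leq1/p$. It follows that $b_Mb_j/b_{M+j}\leq C/p$ for these $M$ and $j$. In contrast, $\lambda:=(b_Nb_1/b_{N+1})^{1/2}$ lies in $[C^{-1},C]$.

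Let $\alpha:=g_1^N$, and let $x$ be a unit vector. Write $x_i:=\ip{x,e_{g_i}}$ for $0\leq i\leq n$. The preceding estimates show that, in norm,
\begin{align*}
\sqrt{b_N}\,W_\alpha x&=x_0e_\alpha+\lambda\sum_{i=1}^nx_ie_{\alpha g_i}+O(p^{-1/2}),\\
\sqrt{b_{N+1}}\,W_{\alpha g_i}x&=x_0e_{\alpha g_i}+O(p^{-1/2}),\qquad 1\leq i\leq n.
\end{align*}
Define $T_px:=x_0e_\alpha$. If $|x_0|\leq p^{-1/4}$, then $\|T_px\|\leq p^{-1/4}$. Otherwise, the operator
$$
S:=\sqrt{b_N}\,W_\alpha-\lambda\sqrt{b_{N+1}}\sum_{i=1}^n\frac{x_i}{x_0}W_{\alpha g_i}\in\cA
$$
satisfies $\|T_px-Sx\|\leq Cp^{-1/4}$. Thus $\dloc(T_p,\cA)\leq Cp^{-1/4}$.

Finally, the functional $S\mapsto\lambda\ip{Se_{g_0},e_\alpha}-\ip{Se_{g_1},e_{\alpha g_1}}$ annihilates $\cT$, has norm at most $1+\lambda$, and takes the value $\lambda$ at $T_p$. Hence $\dist(T_p,\cT)\geq\lambda/(1+\lambda)$, which is bounded away from zero. Letting $p\to\infty$, we see that no space between $\cA$ and $\cT$ is hyperreflexive.
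\end{proof}

\end{document}
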